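# Optimal reduction of defect production in random transverse-field Ising chains by static graded fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transverse fields that balance the coupling disorder are known to make the defect density of an annealed Ising chain decay algebraically, with Kibble-Zurek exponents. We prove that a static spatial grading of these fields does better and is optimal up to logarithms. For every set of couplings, the usual linear ramp then comes within a polylogarithmic factor of the smallest defect density attainable by any local, parity-conserving control. For couplings distributed as $\mathrm{Prob}(J\le x)=x^{1/D}$, the optimal law in the annealing time is $\tau^{-1/\max(1,D)}$. If the ramp starts and ends smoothly, the residual energy density also reaches its optimal law, $\tau^{-(1+D)/\max(1,D)}$.

## I. Introduction

A quantum annealer that crosses a critical point in a finite time $\tau$ leaves defects in its final state. Their density decays as $\tau^{-1/2}$ in the clean transverse-field Ising chain, but only logarithmically in the random transverse-field Ising chain (RTFIC) [1,2]. The gap responsible for this slow decay can be enlarged by correlating the fields with the couplings [3]. Juhász and Roósz [4] studied annealing with such balanced fields, $h_n=J_n$. Using Kibble-Zurek arguments and numerics, they obtained the exponents in the first two rows of Table I. Within their wider family $h_n=J_{n-1}^sJ_n^{1-s}$, the same arguments give at best $n(\tau)\sim\tau^{-1/(1+z)}$, with $z=\max(1,D)$.

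Another remedy is to move a critical front through the system. This idea is due to Dziarmaga and Rams in the quantum case [5]. It has been applied to weak disorder [6] and realized by a static modulation of a clean chain [7]. Mohseni, Strumpfer and Rams [8] used individually scheduled fields to drive many fronts that meet at weak links. For uniformly distributed couplings ($D=1$), they found numerically a residual energy close to $\tau^{-1.03}$. On the side of limitations, Baldwin et al. [9] showed that weak links restrict signalling to the dynamical exponent $z$ above, and saturated this exponent with a circuit of SWAP gates.

Here we show that the causal limit can be reached with time-independent field strengths and a single global ramp. The fields are balanced and are also graded, so that a front slows down ahead of each weak link. The main step is an adiabatic estimate that involves only the local gap. All new results are proved.

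| Protocol | Defect density | Residual energy |
|---|---|---|
| Ref. [4], $D<1/2$ | $1/2$ | $(1+D)/2$ |
| Ref. [4], $D>1/2$ | $1/(3/2+D)$ | $(1+D)/(3/2+D)$ |
| This work, $D\le1$ | $1$ | $1+D$ |
| This work, $D\ge1$ | $1/D$ | $1+1/D$ |

*Table I. Decay exponents in $\tau$. Those of this work are optimal. The new residual-energy exponents refer to the soft ramp defined below.*

Section II defines the fields and derives their static properties. Section III states the results and treats the dynamics. Section IV discusses their scope.

## II. RTFIC with graded fields

### A. The model

We consider

$$
\mathcal H(t)=-\frac u2\sum_{n=1}^{L-1}J_n\sigma^x_n\sigma^x_{n+1}-\frac{1-u}2\sum_{n=1}^Lh_n\sigma^z_n,\qquad 0<J_n\le1. \tag{1}
$$

The ramp $u(t)$ rises from 0 to 1 in time $\tau$, and initially all $\sigma_n^z=1$. Some of our fields vanish. By continuity they may be replaced by small positive values, which makes the initial state the unique ground state.

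Put

$$
\Lambda=\ln\tau,\quad N=\lceil\Lambda\rceil,\quad K=\lceil\Lambda^6\rceil,\quad T=\tau/\Lambda^2,\quad W=\tau/\Lambda^9 .
$$

The *linear ramp* is $u=t/\tau$. The *soft ramp* has $\dot u\propto t^N(\tau-t)^N$, as in Ref. [10]. The constants $C,c>0$ are absolute, except that they may depend on $D$ in disorder averages. A quantity is *negligible* if it is $O(\tau^{-k})$ for every $k$, uniformly in the couplings. We take $\tau$ large, since our upper bounds are trivial for bounded $\tau$.

Introduce the Majorana operators $c_{2n-1}=\sigma^x_n\prod_{m<n}\sigma^z_m$ and $c_{2n}=\sigma^y_n\prod_{m<n}\sigma^z_m$. The operators $\psi_k=i^kc_k$ obey $i\dot\psi=H\psi$. Here $H$ is symmetric and tridiagonal, with zero diagonal and off-diagonal entries $(1-u)h_1,\ uJ_1,\ (1-u)h_2,\dots$

A vanishing field splits $H$. A *block* is a run of bonds, relabelled $1,\dots,\ell$, between two spins with zero field. *Cell* $n$ consists of the two Majorana sites $p_n,q_n$ joined by $J_n$. Inside a block we take $h_{n+1}=\gamma_nJ_n$ with $0<\gamma_n\le1$. After a sign change in every second cell, the block matrix is

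$$
H=\begin{pmatrix}0&M^T\\M&0\end{pmatrix},\quad M=\mathrm{diag}(J_n)\,A(u),\quad (Af)_n=uf_n-(1-u)\gamma_nf_{n+1}, \tag{2}
$$

with $f_{\ell+1}=0$. Columns of $M$ correspond to $p$ sites and rows to $q$ sites, and $\|H\|\le1$.

### B. Choice of the fields

Let $w_n=1/J_n$ for $n<\ell$. We use two types of block, both required to satisfy $\sum_{n\le\ell}w_n\le W$.

- **Type (a).** Here $w_\ell=1$, and $J_\ell w_m\le\Lambda^{-7}$ for $\ell-2K\le m\le\ell$. The last bond is thus an isolated weak link. We allow $J_\ell=0$, which describes the free end of the chain.
- **Type (b).** Here $w_\ell=1/J_\ell$, $\ell\ge\Lambda+1$, and $J_\ell\le e^{\ell-m}J_m$ for all $m\le\ell$.

Define $\mu_n=\max_mw_me^{-|n-m|}$, and let $\mu(I)$ be the sum of $\mu_n$ over the cells of the block in $I$. Then

$$
1\le w_n\le\mu_n,\qquad |\ln(\mu_{n+1}/\mu_n)|\le1,\qquad \mu([1,\ell])\le3W.
$$

Let $d_n$ be the largest integer $d\le K+\ell-n$ for which $d\,\mu([n-d,n+d])\le T$. This rule resembles Otelbaev's function in Sturm-Liouville theory. The fields are

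$$
h_{n+1}=\gamma_nJ_n,\quad \gamma_n=e^{g_n}\sqrt{\mu_n/\mu_{n+1}},\quad g_1=-\tfrac32,\quad g_{n+1}=g_n+\frac{\Lambda^5}{d_n^2}. \tag{3}
$$

Since $3KW\le T$, we have $d_n\ge K$. Nesting of the intervals gives $|d_{n+1}-d_n|\le1$. If $d_n<K+\ell-n$, maximality gives

$$
\frac1{d_n^2}\le\frac2{Td_n}\sum_{|m-n|\le d_n+1}\mu_m\le\frac6T\sum_m\frac{\mu_m}{1+|m-n|}.
$$

Summing over $n$, and adding the cells with $d_n=K+\ell-n$, we find

$$
\sum_nd_n^{-2}\le C\Lambda W/T+2/K\le C\Lambda^{-6}. \tag{4}
$$

Hence $-3/2\le g_n\le-1/2$ and $e^{-2}\le\gamma_n\le1$.

### C. Local gap and resolvent

The *open interval* $I=[a,b]$ is the restriction $H^I$ of $H$ to $p_a,q_a,\dots,q_{b-1},p_b$. It has eigenvalues $\pm\epsilon_i$ and one zero mode. For $0<u<1$, the zero mode lives on the $p$ sites and has the form

$$
\phi_n\propto\sqrt{\mu_n}\,e^{\Phi_n},\qquad \Phi_{n+1}-\Phi_n=\ln\frac u{1-u}-g_n. \tag{5}
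$$

The function $\Phi$ is concave, and its maximum marks the position of the front.

**Lemma 1.** There is a constant $C_1\ge1$ such that, for every open interval and every $u\in[0,1]$,

$$
\sum_i\epsilon_i^{-2}\le G_I^{-2},\qquad G_I\equiv\frac1{C_1\mu(I)}.
$$

*Proof.* By continuity, assume $0<u<1$. Let $n_0$ maximize $\Phi$ on $I$. The solution of $Mf=y$ with $f_{n_0}=0$ is

$$
f_m=-\sum_{n_0\le n<m}\frac{\phi_m}{\phi_{n+1}}\frac{w_ny_n}{(1-u)\gamma_n}\quad(m>n_0),\qquad
f_m=\sum_{m\le n<n_0}\frac{\phi_m}{\phi_n}\frac{w_ny_n}{u}\quad(m<n_0).
$$

The first sum occurs only if $u<1/2$, and the second only if $u>1/6$. Since $\Phi$ decreases away from $n_0$, each coefficient of $y_n$ is at most $C\sqrt{\mu_m\mu_n}$ in modulus. Thus $M$ has a right inverse of Hilbert-Schmidt norm at most $C\mu(I)$. The pseudoinverse has the smallest such norm. ∎

We now assign a *piece* of the block to each cell.

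- A cell with $\ell-n\le K/4$ is *terminal*. Its piece is the *end piece*, which consists of all sites in the cells $[\ell-K,\ell]$, including $q_\ell$. For this piece put $d_I=K$.
- Any other cell is assigned the open interval of radius $\lfloor d_n/8\rfloor$ around it, with $d_I=d_n$. This interval stops before cell $\ell$, because $d_n<5(\ell-n)$.

Pieces are truncated at cell 1. We define $G_I$ by the same formula for the end piece. Every piece has at most $2d_I$ cells, and

$$
G_I\ge\frac{d_I}{C_1T}\ge\frac{16}{\tau}. \tag{6}
$$

The piece of the last nonterminal cell lies inside the end piece.

Let $\Gamma(\zeta_0)$ be the counterclockwise boundary of the rectangle $\zeta_0\le\mathrm{Re}\,\zeta\le3$, $|\mathrm{Im}\,\zeta|\le3$. For an open interval and $0<\zeta_0\le G_I/2$, Lemma 1 gives

$$
\mathrm{dist}(\zeta,\mathrm{spec}\,H^I)\ge|\zeta|/3\qquad\text{on }\Gamma(\zeta_0). \tag{7}
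$$

We choose $\zeta_0=G_I/2$ for open pieces and $\zeta_0=G_I/4$ for an end piece of type (a). In the latter case $\mu(I)\le(K+1)\max_{m\ge\ell-2K}w_m$, because $We^{-K}\le1$. Therefore

$$
J_\ell\le CG_I/\Lambda. \tag{8}
$$

An end piece of type (b) needs one change of contour. Deleting the last row of its matrix $M$ gives an open interval, so its second singular value is at least $G_I$. Its smallest singular value $\epsilon_1$ increases with $u$, because the nonzero entries

$$
(M^{-1})_{mn}=\frac{w_n}{u}\prod_{k=m}^{n-1}\frac{(1-u)\gamma_k}{u}\qquad(m\le n)
$$

are positive and decreasing. It rises from 0 to $\min_IJ_n\ge G_I$. Define $u_*$ by $\epsilon_1(u_*)=G_I/8$. We use $\zeta_0=G_I/4$ up to $u_*$ and $\zeta_0=G_I/16$ afterwards. Equation (7) then holds throughout.

**Lemma 2.** For every piece, every $u\in[0,1]$ and every $\zeta$ on the chosen contour,

$$
\|(\zeta-H^I(u'))^{-1}\|\le5/|\zeta|\qquad\text{for complex }u'\text{ with }|u'-u|\le c/d_I.
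$$

At $u=0$ and $u=1$, this holds for $|u'-u|\le c$.

*Proof.* It suffices to write $H^I(u')=S^TH^I(v)S+V$, with $\|S-1\|\le10^{-2}$ and $\|V\|\le|\zeta|/10$, for a real $v$ at which (7) holds. Indeed,

$$
\zeta-S^THS=S^T\big[\zeta-H+\zeta\big((SS^T)^{-1}-1\big)\big]S,
$$

and two Neumann series give the bound. A factorization $M(u')=S_q^TM(v)S_p$ supplies $S=S_p\oplus S_q$. Fix a small absolute constant $u_0$, and let $a$ be the first cell of the piece. We treat open pieces and type (b) end pieces first.

(i) For $u_0\le u\le1-u_0$, take $v=u$, $\alpha=u'/u$ and $\beta=(1-u')/(1-u)$. The diagonal matrices with entries $(S_p)_{nn}=(\beta/\alpha)^{n-a}$ and $(S_q)_{nn}=\alpha(\alpha/\beta)^{n-a}$ give the factorization. They satisfy $\|S-1\|\le Cd_I|u'-u|$.

(ii) Otherwise, let $v\in\{0,1\}$ be the nearer endpoint and allow $|u'-v|\le2u_0$. All nonzero eigenvalues at $v$ have modulus at least $G_I$, so (7) holds for either contour. Except for the end piece at $v=0$, the matrix $A(v)$ has a right inverse $A^+$ of norm at most $e^2$. Take $S_q=1$ and $S_p=1+(u'-v)A^+\partial_uA$.

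(iii) For a type (b) end piece at $v=0$, let $M'$ be $M$ without its last row, and put $s_m=u'/[(1-u')\gamma_m]$. Solving the recursion for $f_\ell$ expresses the last row as

$$
u'J_\ell f_\ell=u'J_\ell f_a\prod_{m=a}^{\ell-1}s_m-\sum_{n=a}^{\ell-1}\frac{J_\ell}{J_n}\Big(\prod_{m=n}^{\ell-1}s_m\Big)(M'f)_n .
$$

We have $|s_m|\le Cu_0\le e^{-2}$ and $\ell-a\ge\Lambda$. The first coefficient is therefore at most $\tau^{-2}$, and we put this term into $V$. Since $J_\ell/J_n\le e^{\ell-n}$, the sum equals $YM'f$ for a row vector with $\|Y\|\le Cu_0$. Absorb $Y$ into a triangular $S_q$ and apply (ii) to $M'$.

Finally, for a type (a) end piece, apply (i) and (ii) with $q_\ell$ decoupled. By Eq. (8), the last bond can be put into $V$. ∎

**Lemma 3.** Let $d=d_n$, and let $I$ be the piece of cell $n$ or of an adjacent cell. Let $\zeta$ lie on its contour. If $I$ is open, any smaller $\zeta_0\ge1/\tau$ is also allowed. Then $R=(\zeta-H^I)^{-1}$ satisfies

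$$
|R_{jk}|\le e^{-c\Lambda^3}
$$

whenever $j$ and $k$ are more than $d/(100N)$ cells apart.

*Proof.* Assume $0<u<1$, and let $j,k$ lie in cells $m<m'$. Put $s=\lfloor(m'-m-2)/2\rfloor$ and $b=m+1+2s$. Let $R'$ and $R''$ be the resolvents of the open intervals $[a,b]$ and $[m+1,b]$. Two applications of the resolvent identity give

$$
R_{jk}=R'_{j,q_m}H_{q_m,p_{m+1}}R''_{p_{m+1},p_b}H_{p_b,q_b}R_{q_b,k}.
$$

The outer resolvents have norm at most $C\tau$.

The end-to-end element of $R''$ is the product of the hopping amplitudes divided by $\zeta\prod_i(\zeta^2-\epsilon_i^2)$. On the contour, $|\zeta^2-\epsilon_i^2|\ge\epsilon_i^2-\zeta_0^2$. By Lemma 1, $\prod_i(1-\zeta_0^2/\epsilon_i^2)\ge3/4$. Hence the element is at most $4/(3|\zeta|)$ times its residue at zero in modulus. This residue is $\phi_{m+1}\phi_b$, where $\phi$ is the normalized zero mode of $[m+1,b]$.

Throughout $I$ we have $d_i\le2d$, so $g_{i+1}-g_i\ge\Lambda^5/(4d^2)$. Equation (5) gives

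$$
\phi_{m+1}\phi_b\le\frac{\phi_{m+1}\phi_b}{\phi_{m+1+s}^2}\le\tau\exp\Big(-\frac{\Lambda^5s^2}{4d^2}\Big).
$$

Since $s\ge d/(300N)$, the claim follows. ∎

## III. Quantum annealing with graded fields

### A. Measures of defect production

Let $\pi_n=\frac12\langle1-\sigma^x_n\sigma^x_{n+1}\rangle$ at time $\tau$. The defect density and the residual energy density are

$$
n(\tau)=\frac1{L-1}\sum_n\pi_n,\qquad E_{\rm res}(\tau)=\frac1L\sum_nJ_n\pi_n .
$$

Let $F(\theta)$ be the fraction of bonds with $J_n\le\theta$, and define

$$
n_*(\tau)=\max_{0<\theta\le1}\frac{F(\theta)}{1+\tau\theta}.
$$

A *local protocol* evolves the same initial state for time $\tau$ under arbitrary time-dependent on-site and nearest-neighbor terms. Each term must commute with $\prod_n\sigma_n^z$, and the term on bond $n$ must have norm at most $J_n/2$. The protocol may depend on the sample, and its on-site terms may be arbitrarily large.

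**Theorem 1.** Let $\tau\ge3$ and $L\ge50\tau$, and let the couplings $0<J_n\le1$ be arbitrary. Every local protocol has $n(\tau)\ge n_*(\tau)/100$. There are static fields, with $h_1=0$ and $0\le h_{n+1}\le J_n$, for which the linear ramp gives

$$
n(\tau)\le C\,n_*(\tau)\ln^{16}\tau .
$$

**Theorem 2.** Let the couplings be independent, with $\mathrm{Prob}(J\le x)=x^{1/D}$ on $[0,1]$, and put $z=\max(1,D)$. For $\tau\ge3$ and $L\ge50\tau$, the disorder averages in every local protocol satisfy

$$
\overline n(\tau)\ge c\,\tau^{-1/z},\qquad \overline E_{\rm res}(\tau)\ge c\,\tau^{-(1+D)/z}. \tag{9}
$$

The fields of Theorem 1 with the linear ramp attain the first bound within a factor $C\ln^{16}\tau$. With the soft ramp, static fields of the same size attain both bounds simultaneously within a factor $C\ln^p\tau$, where $p$ depends only on $D$.

### B. Lower bounds

We combine the weak-link Lieb-Robinson bound of Ref. [9], rederived here, with parity. Related causality arguments for uniform systems appear in Ref. [11].

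Mark the bonds with $J_n\le\theta$. Let $C_m(s)$ be the supremum of $\|[\sigma_i^x,U^\dagger BU]\|$ over evolutions $U$ of duration $s$ in our class, and over operators with $\|B\|\le1$ supported beyond the $m$th marked bond counted from $i$. If that bond is removed, the commutator vanishes. Duhamel's formula therefore gives $C_m(s)\le\theta\int_0^sC_{m-1}(s')\,ds'$, with $C_0\le2$. Thus $C_m(s)\le2(\theta s)^m/m!$.

Take sites $i<j$ separated by $2k-1$ marked bonds, and put $O=\sigma^x_i\sigma^x_j$. Let $\Pi$ be the product of all $\sigma^z$ to the left of the middle marked bond. The evolution $\tilde U=\Pi U\Pi$ differs from $U$ only through the term on that bond, which changes by at most $\theta$ in norm. Hence

$$
\|U^\dagger OU-\tilde U^\dagger O\tilde U\|\le2\theta\int_0^\tau C_{k-1}(s)\,ds\le4(\theta\tau)^k/k!.
$$

The initial state is an eigenstate of $\Pi$, and $\Pi O\Pi=-O$. The two operators on the left therefore have opposite expectation values. For $k=\lceil2e\theta\tau\rceil+1$, we obtain $|\langle O\rangle|\le2^{1-k}\le1/2$. There is then a defect between $i$ and $j$ with probability at least $1/4$.

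Since $2k-1\le11(1+\theta\tau)$, summing over disjoint groups gives

$$
n(\tau)\ge\frac{n_*}{44}-\frac1{4(L-1)}\ge\frac{n_*}{100},
$$

where we used $n_*\ge1/(1+\tau)$.

In the random chain, the choices $\theta=1$ and $\theta=1/\tau$ give $\overline n\ge\tau^{-1/z}/200$. Moreover, $E_{\rm res}\ge\frac{L-1}L\,\theta\,[n(\tau)-F(\theta)]$ for every $\theta$. Averaging this with $\theta^{1/D}=\tau^{-1/z}/400$ completes the proof of Eq. (9).

### C. Dynamics within a block

**Proposition.** Use the fields (3). In a block of type (a), $\sum_{n<\ell}\pi_n$ is $O(\Lambda^{-6})$ for the linear ramp and negligible for the soft ramp. In a block of type (b), $\sum_{n\le\ell}\pi_n=O(\Lambda^6)$ for the linear ramp.

*Proof.* The matrix $\rho_{jk}=\frac12\langle\psi_k^\dagger\psi_j\rangle$ satisfies $0\le\rho\le1$. It evolves as $U\rho U^\dagger$, where now $i\dot U=HU$. Initially it annihilates the positive spectral projector $P_0$ of $H(0)$. At the final time, $\pi_n$ is its expectation value in the vector $(p_n+q_n)/\sqrt2$. Let $P_1$ project onto these vectors for the bonds counted in the proposition. Writing $\|\cdot\|_2$ for the Hilbert-Schmidt norm, we have

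$$
\sum\pi_n\le\|P_1U(1-P_0)\|_2^2\le\|P_1U-UP_0\|_2^2. \tag{10}
$$

We construct an almost conserved operator that interpolates between $P_0$ and $P_1$.

*Step 1: one piece.* We use the resolvent expansion of superadiabatic theory [12]:

$$
R_0=R=(\zeta-H^I)^{-1},\qquad R_{k+1}=-iR\,\partial_tR_k,\qquad Q_k^I=\frac1{2\pi i}\oint_\Gamma R_k\,d\zeta .
$$

The formal series $\sum_k\varepsilon^kR_k$ is a right inverse of $\zeta-H^I$ for the associative product

$$
a\# b=\sum_m\frac{(i\varepsilon)^m}{m!}\,\partial_\zeta^ma\,\partial_t^mb.
$$

Its leading term is invertible, so it is also a left inverse. Consequently, $R_{k+1}(\zeta-H^I)$ is a total $\zeta$ derivative. Subtracting $(\zeta-H^I)R_{k+1}=-i\partial_tR_k$ and integrating gives $[H^I,Q^I_{k+1}]=i\dot Q^I_k$. Thus $Q^I=\sum_{k=0}^NQ_k^I$ obeys

$$
i\dot Q^I-[H^I,Q^I]=i\dot Q_N^I. \tag{11}
$$

For both ramps, $|\dot u|\le C\sqrt\Lambda/\tau$ at complex times within $\tau/N$ of $[0,\tau]$. Lemma 2 therefore applies in a time disc of radius $r=c\tau/(d_I\sqrt\Lambda)$. Cauchy's estimate on $k$ nested discs gives

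$$
\|R_k\|\le\frac5{|\zeta|}\Big(\frac{5k}{r|\zeta|}\Big)^k,\qquad \|Q_k^I\|\le\Big(\frac{Ck}{r\zeta_0}\Big)^k\quad(k\ge1). \tag{12}
$$

By Eq. (6), $r\zeta_0\ge c\Lambda^{3/2}$. Hence $\|Q^I\|\le2$. One more Cauchy estimate gives $\|\dot Q_N^I\|\le(C\Lambda^{-1/2})^N$, which is negligible.

*Step 2: neighboring pieces agree.* Let $I,I'$ be the pieces of cell $n$ and of an adjacent cell, and put $d=d_n$. Both contain all sites of the block within $d/10$ cells of $n$. For an open piece, $Q^I$ does not depend on $\zeta_0\in(0,G_I/2]$. We may therefore use a common contour: that of the end piece if it is one of the two, and the one with smaller $\zeta_0$ otherwise.

Let site $i$ lie within $d/20$ cells of $n$, and let $e_i$ be its basis vector. By Lemma 3, truncating $R^Ie_i$ to within $d/(100N)$ cells of $i$ changes it by $O(e^{-c\Lambda^3})$. The truncated vector solves $(\zeta-H^{I'})f=e_i$ to the same accuracy. Hence $R^Ie_i-R^{I'}e_i=O(e^{-c\Lambda^3})$.

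Each $R_k$ with $k\le N$ is a sum of at most $(3N+1)^N$ products. A product contains at most $2N+1$ resolvents, each of norm at most $C\tau$. It also contains at most $N$ time derivatives of $H^I$, each tridiagonal and of norm at most 2.

Apply these factors successively to a basis vector $e_j$ in cell $n$, truncating after each resolvent. The support spreads by at most $(2N+1)d/(100N)+N<d/20$ cells. The accumulated error is at most $e^{C\Lambda^2-c\Lambda^3}$. Thus $Q^Ie_j-Q^{I'}e_j$ is negligible, and so is the part of $Q^Ie_j$ beyond $d/20$ cells.

*Step 3: the whole block.* Define $Q$ column by column through $Qe_j=Q^{I(j)}e_j$, where $I(j)$ is the piece of the cell containing $j$. Step 2 and Eq. (11) show that every column of $i\dot Q-[H,Q]$ is negligible. As $\ell\le\tau$, its Hilbert-Schmidt norm is negligible too.

For type (a), $Q$ is continuous in time. For type (b), it jumps once, at $u_*$. Only the $O(K)$ terminal columns change, so the jump $\delta Q$ satisfies $\|\delta Q\|_2^2\le CK$. Integrating the derivative of $U^\dagger QU$ gives, up to a negligible term,

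$$
\|P_1U-UP_0\|_2\le\|Q(0)-P_0\|_2+\|Q(\tau)-P_1\|_2+\|\delta Q\|_2. \tag{13}
$$

*Step 4: the endpoints.* At $t=0$ and $t=\tau$, the matrix $H$ is a direct sum of dimers and isolated sites. The columns taken from $Q_0^I$ therefore equal those of $P_0$ and $P_1$, respectively. For type (a), Eq. (8) places the last bond outside the contour, as the definition of $P_1$ requires.

For the soft ramp, the first $N$ derivatives of $H$ vanish at both endpoints. Hence $Q_k^I=0$ there for $1\le k\le N$.

For the linear ramp, Lemma 2 allows $r=c\tau$ in Eq. (12) at the endpoints. A column in cell $n$ then has a correction of norm at most $C/(\tau\zeta_0)\le C/d_n$. By Eq. (4), the squares of the first two norms on the right of Eq. (13) are $O(\Lambda^{-6})$.

Equations (10) and (13) now give all three assertions. ∎

### D. Scaling of the defect density

Going from left to right, divide the bonds into maximal groups with $\sum\min(1/J_n,W)\le W$. Two consecutive groups together exceed this bound. The number of groups is therefore at most

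$$
1+2\Lambda^9(L-1)\hat n,\qquad \hat n=\frac1{L-1}\sum_n\min\Big(1,\frac1{\tau J_n}\Big).
$$

Set the fields to zero between groups, at the chain ends, and inside groups with fewer than $2\Lambda+1$ bonds.

In each longer group, all $1/J_n$ are below $W$. Let $\ell$ maximize $e^n/J_n$ within the group. At most $\ln W\le\Lambda$ bonds follow it, and the bonds up to $\ell$ form a block of type (b). Use Eq. (3) in that block and zero fields in the rest of the group.

By the proposition, each group contributes at most $C\Lambda^6$ defects on average. Since $\hat n\ge1/\tau$ and $L\ge50\tau$, we obtain $n(\tau)\le C\Lambda^{15}\hat n$. Finally,

$$
\hat n=\frac1\tau+\int_{1/\tau}^1\frac{F(\theta)}{\tau\theta^2}\,d\theta\le2(1+\Lambda)\,n_*.
$$

This proves Theorem 1. Inserting $\overline F(\theta)=\theta^{1/D}$ shows that the mean of $\hat n$ is at most $(1+\Lambda)\tau^{-1/z}$. This proves the linear-ramp assertion of Theorem 2.

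### E. Scaling of the residual energy

To lower the energy as well, we close every block at an isolated weak link. Placing defects on weak links follows the strategy of Ref. [8]. Put

$$
B=\tau/\Lambda^{14},\quad \xi=B^{1/z},\quad \theta=\xi^{-D},\quad k_0=\lceil5z\rceil,\quad \theta_1=\Lambda^{7k_0}\theta .
$$

Note that $\max(\xi,1/\theta)=B$.

First select all bonds with $J_n\le\theta$. Then apply the following rule until nothing changes: if $n$ is selected, also select every $m\in[n-2K,n)$ with $J_m\le\min(\Lambda^7J_n,\theta_1)$.

Each selected bond closes a block, and a fictitious bond $J_L=0$ closes the last one. Use Eq. (3) in the blocks of type (a), and zero fields in all others.

We claim that a given bond lies outside the type (a) blocks with probability at most $\tau^{-3}$. Let $X$ be the interval of radius $\xi\Lambda^2$ around it. Since $\mathrm{Prob}(J\le\theta)=1/\xi$, its block lies in $X$ except with probability $O(e^{-\Lambda^2})$. It remains to check the two conditions on the block.

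*Weight.* The sum $\Sigma$ of $1/J_m$ over the bonds in $X$ with $J_m>\theta$ has independent terms bounded by $B$. Its mean is at most

$$
\frac{|X|}D\int_\theta^1x^{1/D-2}\,dx\le3\Lambda^3B.
$$

Thus $\overline{e^{\Sigma/B}}\le e^{6\Lambda^3}$, and $\Sigma>\Lambda^4B$ has negligible probability. Otherwise the block weight is at most $1+\Lambda^4B\le W$.

*Isolation.* A selected bond $n$ with $J_n\le\theta_1/\Lambda^7$ is isolated, by the selection rule. A selected bond with a larger coupling needs at least $k_0$ applications of the rule. In that case $[n,n+2Kk_0]$ contains $k_0$ bonds with couplings at most $\theta_1$. The probability that this occurs for some $n\in X$ is at most

$$
|X|\big[(2Kk_0+1)\,\theta_1^{1/D}\big]^{k_0}\le\tau^{-4}\Lambda^C.
$$

This proves the claim.

With the soft ramp, the proposition leaves a negligible number of defects on the unselected bonds of type (a) blocks. Every selected bond has $J_n\le\theta_1$. Therefore

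$$
\overline n\le\theta_1^{1/D}+O(\tau^{-3}),\qquad \overline E_{\rm res}\le\theta_1^{1+1/D}+O(\tau^{-3}).
$$

Since $\theta_1^{1/D}$ equals $\tau^{-1/z}$ times a power of $\Lambda$, and $(1+D)/z\le2$, this completes the proof of Theorem 2. ∎

## IV. Discussion

Grading the balanced fields improves the defect exponent from at best $1/(1+z)$ to $1/z$, and no local protocol can improve it further. For uniformly distributed couplings, the defect exponent rises from the value $2/5$ of Ref. [4] to 1. The residual-energy exponent becomes 2, compared with $4/5$ in Ref. [4] and about $1.03$ in Ref. [8]. Theorem 1 assumes no coupling distribution, so it also covers correlated and aperiodic chains.

The mechanism is contained in Lemmas 1 and 2. A window of $d$ cells has a gap at least of order $1/\mu(I)$. Its resolvent remains controlled under changes of $u$ of order $1/d$, however weak its bonds are. The adiabatic parameter is therefore $d\,\mu(I)/\tau$, and the grading keeps it small everywhere. In particular, a finite chain with $1+\sum_n1/J_n\le\tau/\ln^9\tau$ forms a single block of type (a). The linear ramp then prepares its ground state with probability $1-O(\ln^{-6}\tau)$.

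The results have three limitations. Unlike those of Ref. [4], our fields depend on the chosen annealing time, although they stay fixed during the run. The logarithmic powers are large and unoptimized, so the bounds establish exponents and do not predict performance at moderate $\tau$. The optimal residual energy is proved only for the soft ramp. Removing the logarithms, and treating higher dimensions or longitudinal fields, remain open problems.
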